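# The Optimal Redundancy of Adversarial Torn-paper Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the adversarial torn-paper channel, a string of length $n$ is cut at worst-case locations into fragments of length at least $L$, which arrive unordered. We determine the optimal redundancy for this channel up to $o(1)$ symbols per fragment. Whenever $(1+\varepsilon)\log n\le L=o(n)$, it equals $\log K!+o(K)$, where $K=\lfloor n/L\rfloor$, regardless of the maximal fragment length. The proof is probabilistic. We also give a linear-time construction which, for $L=\lceil a\log n\rceil$, exceeds the optimum by $O(\log\log n)$ symbols per fragment, improving on the previous $O(\sqrt{\log n})$.

## I. Introduction

Molecules used for DNA data storage break over time, and sequencing does not reveal the order of the pieces. The torn-paper channel of Shomorony and Vahid [2] models this by random cuts, and capacity-achieving schemes for it were recently given in [3], [4]. Break-resilient codes [5]–[7] instead handle a bounded number of adversarial cuts, and their redundancy is determined up to a constant factor in [6].

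We study the model of Bar-Lev, Marcovich, Yaakobi and Yehezkeally [1], in which the cuts are adversarial and the fragment lengths lie between $L$ and $L_{\max}$. For $L=\lceil a\log n\rceil$ with $a>1$, they showed that the optimal redundancy $r$ satisfies
$$\frac na\Big(1-O\Big(\frac{\log\log n}{\log n}\Big)\Big)\le r\le\frac na\Big(1+\frac{2+o(1)}{\sqrt{\log n}}\Big),$$
where the upper bound is attained in linear time. For $a$ close to an integer, their analysis of the pilot scheme of [2] narrows the gap to $O(\log\log n)$ symbols per fragment, without an efficient encoder. Extensions to overlapping and noisy fragments [8], [9] establish asymptotically optimal rates, but do not identify the lower-order terms.

Our main result is that, in this regime,
$$r=\frac nL\big(\log n-\log L-\log e+o(1)\big).$$
More generally, $r=\log K!+o(K)$ whenever $(1+\varepsilon)\log n\le L=o(n)$. This is the cost of losing the order of $K$ fragments whose boundaries are known in advance. The adversary's freedom to choose the cuts is therefore worth only $o(1)$ symbols per fragment.

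Section II gives the definitions, the converse and the main theorem. Section III presents a linear-time construction and then the optimal one, which is analyzed in Section IV. Section V lists what remains open.

## II. Definitions and Preliminaries

Fix $q\ge2$ and $\varepsilon>0$, and let $\Sigma=\mathbb Z_q$. Logarithms are to base $q$, and implied constants depend only on $q$ and $\varepsilon$. We write $[n]=\{0,\dots,n-1\}$, and $x[J]$ for the restriction of a string $x$ to a set $J$ of positions.

An *$(L,L_{\max})$-segmentation* of $x$ is the multiset of pieces in a factorization of $x$ whose pieces have lengths in $[L,L_{\max}]$, except that the last may be shorter. A set $\mathcal C\subseteq\Sigma^n$ is an *$(L,L_{\max})$-torn-paper code* if no two codewords share a segmentation. Its redundancy is $n-\log|\mathcal C|$, and $r(n,L,L_{\max})$ denotes the least possible redundancy. Throughout, $K=\lfloor n/L\rfloor$ and $n$ is large.

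The converse is the counting argument of [1, Lem. 1], evaluated more precisely.

**Lemma 1.** *If $L\ge(1+\varepsilon)\log n$, then $r(n,L,L_{\max})\ge\log K!-o(K)$.*

*Proof.* Cutting after every $L$ symbols produces at most
$$q^{n-KL}\binom{q^L+K-1}{K}\le \frac{q^n}{K!}\,(1+Kq^{-L})^K$$
outputs, and $Kq^{-L}\le n^{-\varepsilon}$. ∎

We shall prove that this bound is tight.

**Theorem 2.** *If $(1+\varepsilon)\log n\le L=o(n)$ and $L\le L_{\max}\le\infty$, then*
$$r(n,L,L_{\max})=\log K!+o(K).$$

## III. Constructions of Torn-paper Codes

### A. Related works: index-based construction

The construction of [1] places a marker and a Gray-coded index in each block. It keeps false markers out of the index by inserting ones, and this causes the $\sqrt{\log n}$ loss. We insert run-length-limited data instead. Markers and Gray codes are also combined with logarithmic overhead in the positioning sequences of [10].

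We use the linear-time encoders and decoders of [11] and [8, Lem. 4], in the form quoted in the proof of [1, Thm. 18]. They produce strings of length $m$ with no zero run of length $f$, with redundancy at most $4m/q^f+2$.

**Construction A.** Let $f=\lceil\log L\rceil$, and fix an integer $\gamma\ge2$ with $\gamma/(\gamma-1)<1+\varepsilon$. The *index* of $i\in[K+1]$ is the $i$th word of the reflected Gray code of length $\lceil\log(K+1)\rceil$, followed by $i\bmod2$.

Block $i$ has length $L$ and begins with the marker $10^{\gamma f}1$. Among its remaining positions, every $\gamma$th is reserved for data, and the index fills the first unreserved ones. All positions outside the marker and the index carry data, encoded to have no zero run of length $f$. A codeword consists of blocks $0,\dots,K-1$, followed by the first $n-KL$ symbols of block $K$ with all-one data.

**Theorem 3.** *For $L\ge(1+\varepsilon)\log n$, Construction A is an $(L,\infty)$-torn-paper code with linear-time encoding and decoding and redundancy at most $K(\log K+O(\log L))+L$. For $L=\lceil a\log n\rceil$, its redundancy is $\frac na\big(1+O(\frac{\log\log n}{\log n})\big)$.*

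*Proof.* Any $\gamma f$ consecutive positions between markers contain $f$ consecutive data symbols, so $0^{\gamma f}$ occurs only in markers. The first $L$ symbols of a fragment either contain a marker, or begin inside one, in which case their first $1$ ends it. This gives the location of the fragment modulo $L$.

These $L$ symbols then reveal a whole index, or a suffix of index $i$ and the complementary prefix of index $i+1$. In the latter case the two parts form Gray word $i$ or $i+1$, and the symbol $i\bmod 2$ determines $i$, as in [1]. Thus every fragment of length at least $L$ is located, and a shorter fragment is last. Each full block spends $\log K+O(\log L)$ symbols. ∎

### B. Hash-based construction

We first treat polylogarithmic $L$. To pass to larger $L$ later, we allow an extra symbol at each cut.

**Definition 4.** Strings $x,y\in\Sigma^n$ are *related* if, for some permutation $\rho$,
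$$x=\mathbf u_0\mathbf s_0\cdots\mathbf u_{m-1}\mathbf s_{m-1}\mathbf z,\qquad y=\mathbf u_{\rho(0)}\mathbf s'_0\cdots\mathbf u_{\rho(m-1)}\mathbf s'_{m-1}\mathbf z'.$$
Here the *fragments* satisfy $L\le|\mathbf u_i|<2L$, the *seams* $\mathbf s_i,\mathbf s_i'$ have length at most $1$, and the *tails* $\mathbf z,\mathbf z'$ have length at most $2L$. If one fragment directly follows another in both strings, the seam between them must be the same in both. The *displacement* of a fragment is its location in $x$ minus its location in $y$.

Strings sharing an $(L,L_{\max})$-segmentation are related: subdivide the long pieces, and use a short piece, if there is one, as the tail.

**Theorem 5.** *Let $(1+\varepsilon)\log n\le L\le\log^{10}n$. Every subset of $\Sigma^n$ of size at least $q^n/2$ contains $q^{n-\log K!-o(K)}$ pairwise unrelated strings.*

We prove this by hashing. A plain union bound would pay for the exact location of every cut. To avoid this, we hash most of the string through *labels*, which are read away from the cuts and rarely change under small shifts. They are the minimizers of [12].

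The encoder does not know where the cuts will fall, so labels come in several *modes*. Their hashes are arranged on a grid and can be unwound from a different corner for each mode, much as in zigzag decoding [13] and Mojette inversion [14].

The unwinding needs initial values, and supplying them for all modes would be too expensive. We therefore mask them with symbols of the string. The cuts determine which masks can be removed, and the other masked values help to identify other fragments.

**Parameters.** Let $\ell=\lceil\log n+12\log L\rceil$ and $P=\lfloor\ell^{1/50}\rfloor$, so that $\log L=o(\sqrt P)$. Fix a constant $R\ge2$ such that $w=\lfloor L/R\rfloor$ satisfies $\ell+8w\le L$. The modes are the elements of $[R]$. Put
$$G=P^8,\quad N=G^2,\quad B=P^{20},\quad c=P^{18},\quad M=\lfloor\ell/P^5\rfloor,\quad T=N(B+7+12cR).$$
Let $e_\alpha=(\alpha,\alpha^2)$, and let $V$ be the set of $g\in[G]^2$ with $g+e_\alpha\in[G]^2$ for every mode $\alpha$. Put $k_0=2N+B(N-|V|)$.

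Let $D$ be the least integer for which $A=cDM/L$ satisfies $NA\ge k_0\ell+NB/P$, and put $\sigma_0=3TP^3L/\ell$. Since $N-|V|=\Theta(G)$,
$$\begin{gathered}T=\Theta(P^{36}),\qquad B|V|=T\big(1-O(P^{-2})\big),\qquad cN=O(T/P^2),\\ NA=k_0\ell+O(T/P),\qquad D=\Theta(L/P),\qquad \sigma_0=O(L/P^{11}).\end{gathered}\tag{1}$$

**Layout.** Divide the positions into *blocks* of length $L$. Form $\lfloor(K-2)/T\rfloor$ consecutive *units* $u=0,1,\dots$ of $T$ blocks each. A unit consists of $N$ *cells*, indexed by $[G]^2$ in any order.

A cell consists of $c$ left groups, one *item*, and $c$ right groups. Each group consists of $R$ *sites*. An item occupies $B+3$ blocks and a site occupies two, and each is padded by two unused blocks on both sides. The $i$th left and right groups form the $i$th *gate* of the cell.

**Items.** Suppose that the item of cell $v$ starts at $o$. For a mode $\alpha$ and $j\in[B+2]$, define the $j$th *core* and its *kernel* as
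$$o+jL+\alpha w+[3w,\,6w+\ell)\qquad\text{and}\qquad o+jL+\alpha w+[4w,\,5w+\ell).$$
Those with $j\in\{0,B+1\}$ are *outer*, and the rest are *inner*. The *$\alpha$-span* is the smallest interval containing the kernels of mode $\alpha$. The *body* of the cell is the intersection of its $R$ spans. As $Rw\le L$, the body contains the inner cores of every mode.

Give each inner core an independent uniformly random order on $\Sigma^{\ell+2w}$. Its *minimizer* in a string $y$ is the least of the substrings of length $\ell+2w$ that start at the first $w$ positions of the core. Each of these substrings covers the kernel. The *label* $\Lambda_{v,\alpha}(y)$ lists the $B$ minimizers of mode $\alpha$ in cell $v$.

The *starter* $S_\alpha(y)$ of a unit lists the contents of $k_0$ kernels of mode $\alpha$: all the outer ones, and the inner ones of the cells outside $V+e_\alpha$.

**Gates.** Let $\Theta=\{\lfloor iL/M\rfloor:i\in[M]\}$. Among any $t$ consecutive integers, the number congruent modulo $L$ to an element of $\Theta$ is within $1$ of $tM/L$.

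If site $k\in[R]$ of a group starts at $b$, its *pilot* is the interval $b+(k+2)w+[\ell]$. For each $\theta\in\Theta$ with $\lfloor\theta R/L\rfloor=k$, the site holds a *probe*. This is a pair of positions, called *registers*:
$$\{b+\theta+D,\ b+\theta+L-1\}\ \text{ in a left group},\qquad\{b+\theta+2D,\ b+\theta+L-1\}\ \text{ in a right group}.$$
The pilot lies strictly between the two registers.

In unit $u$, the mode of an integer $\theta$ is $\lfloor((\theta-\omega_u)\bmod L)R/L\rfloor$, where $\omega_u=(u\bmod P)\lfloor w/P\rfloor$. An integer of mode $\alpha$ thus lies in $\alpha w+[0,2w+R)$ modulo $L$.

**Construction B.** The hash $h(y)$ has four parts. Every occurrence of $F$ below is an independent uniformly random function.

1. The contents of all pilots.
2. For each gate and each $\theta\in\Theta$, a *check* in $\Sigma$. It is the sum of the symbols in the four registers of $\theta$, plus $F(S_\alpha(y))$, where $\alpha$ is the mode of $\theta$.
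3. For each unit $u$ and each $g\in V$, a *link* $F\big((\Lambda_{g+e_\alpha,\alpha}(y))_{\alpha\in[R]}\big)$ of length $\lceil B\log K_u\rceil$, where $K_u=K-uT+K/\sqrt P$.
4. A global value $F(y)$ of length $Q=K\ell-H+\lceil K/\sqrt P\rceil$.

Here $H$ is the total length of parts 1–3 when each link is counted as $B\ell$ symbols. The layout gives $H\le K\ell$.

**Lemma 6.** *The length of $h$ is at most $\log K!+o(K)$.*

*Proof.* We have $0\le\ell-\log K_u=O(\log L)$. By (1), the length is therefore $\sum_uT\log K_u+O(K/\sqrt P)$. With $K_*=T+\lceil K/\sqrt P\rceil=o(K)$,
$$\sum_uT\log K_u\le\sum_{i=1}^K\log(i+K_*)=\log K!+\log\binom{K+K_*}{K}=\log K!+o(K).\qquad∎$$

## IV. Analysis of the Hash-based Construction

The hypothesis of Theorem 5 is in force until Section IV-D.

### A. Typical strings

Call a position $p$ *ambiguous* in $x$ if either of the following holds.

- The substring of length $\min\{\ell,w\}$ at $p$ recurs at some $p'$ with $0<|p'-p|\le w$.
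- For some $p'$ with $|p'-p|>w$, some disjoint intervals $J_1,J_2\subseteq[L]$ of total size $\ell$, and some $|\delta_1|,|\delta_2|\le w$, we have $x[p'+J_i]=x[p+\delta_i+J_i]$ for $i=1,2$.

In particular, the $\ell$-substring at an unambiguous position occurs nowhere else in $x$.

Call $x$ *typical* if it has at most $n/L^5$ ambiguous positions and, for every $J\subseteq[2L]$ and $\mathbf a\in\Sigma^J$,
$$|\{p\ge0:x[p+J]=\mathbf a\}|\le L^3\max\{1,nq^{-|J|}\}.\tag{2}$$

**Lemma 7.** *All but $o(q^n)$ strings are typical.*

*Proof.* Take $x$ uniform. The first kind of ambiguity has probability at most $2wq^{-\min\{\ell,w\}}\le L^{-6}$. In the second kind, the offsets $p'-p-\delta_i$ are nonzero and of the same sign, so the $\ell$ equations are independent. Its probability is thus at most $nL^6q^{-\ell}\le L^{-6}$. Markov's inequality bounds the number of ambiguous positions.

For (2), split the values of $p$ into residue classes modulo $2L$. Within a class the matches are independent, so their number exceeds $\frac12L^2\max\{1,nq^{-|J|}\}$ with probability at most $(2e/L^2)^{L^2/2}$. Take a union bound over the $2L(q+1)^{2L}$ choices of class, $J$ and $\mathbf a$. ∎

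A *cutting* is a sequence of *cuts* $0=t_0<\dots<t_m\le n$ with $L\le t_{i+1}-t_i\le2L$ and $t_m\ge n-2L$. Its *slots* are the intervals $[t_i,t_{i+1})$. Related strings come with cuttings, in which each slot holds a fragment and the following seam. By the padding, a slot that meets a site or item has both cuts in the same cell and meets no other site or item.

For a pair $x,y$, a cell is *wrong* if $x$ and $y$ differ on its body. A unit is wrong if it contains a wrong cell.

**Lemma 8.** *Let $x,y$ be related. Consider a unit with no ambiguous position of $x$, in which $S_\alpha(x)=S_\alpha(y)$. Then every wrong cell $v$ lies in $V+e_\alpha$ and has $\Lambda_{v,\alpha}(x)\ne\Lambda_{v,\alpha}(y)$.*

*Proof.* Suppose that $v$ violates the conclusion. Then on each of its kernels of mode $\alpha$, the string $y$ equals $x$ shifted by less than $w$. On the outer kernels the shift is zero.

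List the slots of $y$ contained in the $\alpha$-span. The first $L$ positions of such a slot belong to its fragment and include $\ell+w$ kernel positions, in at most two intervals. By unambiguity, the fragment has displacement at most $w$ in absolute value. Add to the list any slot straddling an end of the span whose fragment contains $\ell$ positions of the outer kernel there. Such a fragment has displacement zero.

Two consecutive listed fragments lie in $x$ in the same order and less than $L$ apart, so they are consecutive in $x$ too. Their seams therefore agree, and all listed fragments have a common displacement. The first of them contains $\min\{\ell,w\}$ consecutive positions of the first kernel, on which $y=x$. Unambiguity forces the common displacement to be zero.

The rest of the span lies in the outer kernels. Hence $y=x$ on the span, and $v$ is not wrong. ∎

### B. Counting false assemblies

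Fix a cutting $\pi$. The *slack* of a slot is its length minus $L$. The *phase* of the cut $t_i$ is $t_i-iL$. Phases are nondecreasing, and each is congruent to its cut modulo $L$.

The phase $\phi_v$ of a cell, or of a unit, is that of its first cut. Its slack $\sigma_v$ is the total slack of the slots starting in it. A check is *active* if each of its two probes lies within a single slot.

The *pattern* of a pair $x,y$ records two sets in each unit:

- the set $\mathcal S$ of modes with $S_\alpha(x)=S_\alpha(y)$;
- the set $U\subseteq V$ of links whose inputs agree for $x$ and $y$.

Let $Z$ be the union of the kernels underlying these starters and links. Let $a_{\mathcal S}$ be the number of active checks with mode in $\mathcal S$. The *gain* of a unit of slack $\sigma$ is
$$\Gamma_u=\frac{\sigma\ell}L-a_{\mathcal S}-B\ell|U|+\sum_{\text{slots }I}\min\{\ell,|I\cap Z|\}.$$
The total gain $\Gamma=\sum_u\Gamma_u$ depends only on $\pi$ and the pattern.

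We say that $y$ is *built from $x$ along $\pi$* if every slot of $y$, without its last symbol, is a substring of $x$.

**Lemma 9.** *Fix a typical $x$, a cutting $\pi$, a pattern, and a set $\mathcal W$ of units. Count the strings $y\ne x$ that are built from $x$ along $\pi$, have this pattern, have no wrong unit outside $\mathcal W$, and satisfy $h(y)=h(x)$. Their expected number is at most*
$$q^{-\Gamma-K/\sqrt P+O((K/P+T|\mathcal W|)\log L)}.$$

*Proof.* Condition on the random orders. Call a slot that meets a site *secondary* if it misses the middle position of the pilot. We fill the slots of $y$ one at a time, with the secondary slots last. The following symbols are prescribed.

- The pilots must equal those of $x$.
- The contents of each kernel in $Z$ are known up to $w$ choices of shift. A slot meets $O(1)$ kernels.
- If a check has its mode in $\mathcal S$, its register sum must equal that of $x$. If the check is also inactive, one of its registers lies in a secondary slot. The last filled slot containing one of its registers is then secondary and contains exactly one of them. That symbol is prescribed by the earlier slots.

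A secondary slot receives at most $\ell/2+M\le\ell$ prescriptions. Let $\kappa(I)$ be the number of prescribed symbols in a slot $I$, truncated at $\ell$. By (2), the slot can be filled in at most $L^{O(1)}q^{\ell-\kappa(I)}$ ways.

A slot inside a body of a unit outside $\mathcal W$ has only one filling, so it needs no factor $L^{O(1)}$. There are $O(K/P+T|\mathcal W|)$ other slots. The tail has at most $q^{2L}$ fillings.

Now use the random functions. Each check with mode outside $\mathcal S$ agrees with probability $1/q$. Each link outside $U$ lies in a unit of $\mathcal W$ and agrees with probability at most $q^{-B\ell+O(B\log L)}$. The global value agrees with probability $q^{-Q}$. These events are independent.

Thus all $H$ symbols are charged, except for the active checks with mode in $\mathcal S$ and the links in $U$. Up to the stated error, the exponent is at most
$$m\ell-H-Q+\sum_u\Big(a_{\mathcal S}+B\ell|U|-\sum_I\min\{\ell,|I\cap Z|\}\Big),$$
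where $m$ is the number of slots. Since $mL$ plus the total slack is less than $(K+1)L$, the lemma follows. ∎

The next lemma shows that the gain is never significantly negative, and that a small gain forces a rigid structure.

Let $\tau_v$ be the total slack of the slots meeting the item of $v$. Let $E_v$ be the least nonnegative integer with $\tau_v\le E_vL+w$, and put $d_v=\sigma_v-E_vL$. Then $d_v>-L$, and the phase advances across the cell by $d_v$ modulo $L$.

A cell is *settled for $\alpha$* if it lies outside $V+e_\alpha$ or in $U+e_\alpha$. A cut *fits $\alpha$* if it lies in $\alpha w+[-w,3w]$ modulo $L$. If all cuts in a cell fit $\alpha$, each of its cores of mode $\alpha$ lies within one slot and avoids that slot's last position.

**Lemma 10.** *Always $\Gamma_u\ge-O(T/P)$. If $\Gamma_u\le TP^3$, then $\sum_v|d_v|\le\sigma_0$ and at least one of the following holds.*

*(a) The unit has slack at most $\sigma_0$.*

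*(b) For some $\alpha\in\mathcal S$, every cell not settled for $\alpha$ has slack at most $\sigma_0$, and all its cuts fit $\alpha$.*

*Proof.* **Kernels.** If $Z'$ is a union of $k$ kernels of one mode in cell $v$, then
$$\sum_I\min\{\ell,|I\cap Z'|\}\ge(k-E_v)\ell.\tag{3}$$
Indeed, a slot whose cuts have phases $\phi\le\phi'$ contains each of the residues $\phi,\dots,\phi'-1$ modulo $L$ twice, and every other residue once. Over the slots meeting the item, all but at most $w$ residues are doubled at most $E_v$ times. The kernels occupy the same $\ell+w$ residues, so we may choose $\ell$ of these with that property. For each chosen residue, its $k$ positions in $Z'$ meet at least $k-E_v$ slots. Summing proves (3).

**Active checks.** Let $[\phi^-_i,\phi^+_i]$ be the range of the phases of the cuts in the $i$th left group of $v$, including its padding. These ranges have disjoint interiors and lie in $[\phi_v,\phi_v+\sigma_v]$.

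Suppose that the check $\theta$ of gate $i$ is active. Let its left probe lie in a slot with phases $\phi\le\phi'$, and its right probe in a slot with phases $\psi\le\psi'$. Then $\theta$ is congruent modulo $L$ to some $\theta_1\in[\phi-D,\phi']$ and to some $\theta_2\in[\psi-2D,\psi']$. As $w\ge2D$,
$$\theta_2-\theta_1\ge\tau_v-2D>(E_v-1)L.$$
Hence $\theta_2-\theta_1\ge E_vL$. Since $\theta_2\le\phi_v+\sigma_v$, we obtain
$$\phi^-_i-D\le\theta_1\le\min\{\phi^+_i,\ \phi_v+d_v\}.\tag{4}$$

If $d_v\ge0$, summing (4) over the gates gives at most $A+d_vM/L+2c$ active checks in the cell. If $d_v<0$, it gives at most $A\max\{0,1-|d_v|/D\}+2c$. We have $M\le\ell/2$ and $A\ge2\ell$, and in the second case $|d_v|<L$. In both cases the number is therefore at most
$$A+\big(d_v-\tfrac12|d_v|\big)\ell/L+2c.\tag{5}$$

**Case $a_{\mathcal S}>0$.** Choose $\alpha\in\mathcal S$ with an active check. The set $Z$ contains $k_0+B|U|$ kernels of mode $\alpha$: all those of the settled cells, and the outer ones of the other cells.

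Apply (3) to the settled cells. In any other cell, each of the two outer kernels contributes at least $\ell$ to the sum over slots, and no slot meets both. With (5) and (1), this gives
$$\Gamma_u\ge\frac\ell{2L}\sum_v|d_v|+\ell\sum_{v\text{ unsettled}}E_v-O(T/P).$$

If $\Gamma_u\le TP^3$, then $\sum_v|d_v|\le\sigma_0$. Since $\ell\ge P^{50}$, every unsettled cell also has $E_v=0$, and so $\sigma_v=d_v\le\sigma_0$. By (4), the cuts of such a cell are within $D+2\sigma_0$ of an integer of mode $\alpha$, modulo $L$. They therefore fit $\alpha$, and (b) holds.

**Case $a_{\mathcal S}=0$.** If $U=\emptyset$, then $\Gamma_u\ge\sigma\ell/L$. So $\Gamma_u\le TP^3$ implies (a), and then $d_v=\sigma_v$ for all $v$.

If $U\ne\emptyset$, the set $(U+e_0)\cup(U+e_1)$ has at least $|U|+1$ cells, each with $B$ kernels of one mode in $Z$. By (3) and $E_v\le\sigma_v/L+1$, we get $\Gamma_u\ge(B-N)\ell>TP^3$. ∎

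### C. Recovering most units

We now treat small gains. This is the step that avoids a union bound over the individual cuts.

**Lemma 11.** *Fix a typical $x$. With probability $1-o(1)$, the following holds for every $y$ related to $x$ with $h(y)=h(x)$. If the cuttings $\pi$ of $y$ and $\pi'$ of $x$ both have total gain at most $KP$, then only $O(K/(TP))$ units are wrong.*

*Proof.* **Step 1: discarding few units.** Call a unit *tame* if its gain is at most $TP^3$ under both cuttings. By Lemma 10, only $O(K/(TP^2))$ units are not tame.

A unit with phase $\phi$ under $\pi$ is *mixed* if the integers in $[\phi-D,\phi+D]$ do not all have the same mode. Partition the units into runs of $P$ consecutive ones. In a run of tame units, the phases stay within $P\sigma_0\le D$ of one residue modulo $L$, whereas the offsets $\omega_u$ are spaced $\Theta(D)$ apart. Such a run has $O(1)$ mixed units. Hence $O(K/(TP))$ units are mixed in total.

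A unit has an *accident* if there exist

- a mode $\alpha$;
- a tuple $S\ne S_\alpha(x)$ of $k_0$ substrings of $x$ of length $\ell+w$; and
- at least $k_0\ell+T/(2P)$ checks of mode $\alpha$, specified by one interval of residues per gate,

such that the functions of all these checks agree on $S$ and $S_\alpha(x)$. This has probability at most
$$R\,n^{k_0}L^{O(cN)}q^{-k_0\ell-T/(2P)}\le P^{-2}.$$
With probability $1-o(1)$, at most a $1/P$ fraction of the units have an accident. Assume this.

Call a unit *regular* if it is tame, is not mixed, has no accident, and contains no ambiguous position of $x$. All but $O(K/(TP))$ units are regular.

**Step 2: the starter is correct.** In a regular unit, Lemmas 8 and 10 show that every wrong cell has slack at most $\sigma_0$ under both cuttings. We claim that there is also a mode $\alpha$ such that $S_\alpha(x)=S_\alpha(y)$ and the cuts of $\pi$ in all wrong cells fit $\alpha$.

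In case (b) for $\pi$, this follows from the same two lemmas. In case (a), let $\alpha$ be the mode of the unit's phase. All cuts in the unit fit $\alpha$, so $S_\alpha(y)$ consists of substrings of $x$.

In gate $i$ of any cell, take those $\theta\in\Theta$ that lie in $[\phi^+_i-D,\phi^-_i-1]$ modulo $L$. They have mode $\alpha$, because the unit is not mixed. By (1), their number over the whole unit is at least
$$NA-\sigma_0M/L-cN\ge k_0\ell+T/(2P).$$

For each such $\theta$, the cuts in the left group have residues in $[\theta+1,\theta+D]$. Those in the right group have residues in $[\theta+1,\theta+2D]$. Each of the two probes therefore lies in one fragment, together with its pilot. The pilot agrees with $x$ and occurs only once in $x$, so that fragment has displacement zero.

All four registers thus agree in $x$ and $y$. Consequently the functions of these checks agree on $S_\alpha(x)$ and $S_\alpha(y)$. There is no accident, so the starters are equal.

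**Step 3: a wrong unit yields a collision.** In a wrong regular unit, choose a wrong cell $v=(v_1,v_2)$ minimizing $2\alpha v_1-v_2$. By Lemma 8, $v=g+e_\alpha$ for some $g\in V$, and $\Lambda_{v,\alpha}(y)\ne\Lambda_{v,\alpha}(x)$.

For $\beta\ne\alpha$, the same linear form is smaller at $g+e_\beta$, by $(\alpha-\beta)^2$. So that cell is not wrong, and its labels agree. The link $g$ therefore takes the same value on two inputs that differ only in the label $\Lambda_{v,\alpha}$.

**Step 4: there are few possible labels.** Suppose that there are at least $W=\lceil K/(TP)\rceil$ wrong regular units, and consider the first $W$. Record the following data:

- which units are regular and which cells are wrong;
- the phases $\phi_v,\phi'_v$ of all cells under $\pi,\pi'$, modulo $L$;
- the pair $(\alpha,v)$ chosen in each of these $W$ units.

There are $L^{O(K/B)}$ possible records.

Fix one of the $W$ units $u$, and an inner core of mode $\alpha$ in its chosen cell $v$. In $y$, this core lies inside a fragment. It is therefore a copy of a substring of $x$, starting at some position $p'$.

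Define the *interior* of a cell as its body without $4L$ positions at each end. There are three possibilities.

- The position $p'$ is not in the interior of any cell of a regular unit. This leaves $O(KL/P)$ positions, in $O(K/B)$ intervals.
- It is in the interior of a cell of a regular unit, and that cell is not wrong. The slots of $y$ containing $p'$ and $p'+1$ then lie in that body, so their fragments have displacement zero. One of them must be the fragment holding our copy, which is impossible since that fragment was placed in $v$.
- It is in the interior of a wrong cell $v'$ of a regular unit. Both $v$ and $v'$ have slack at most $\sigma_0$, so $p'$ is within $\sigma_0$ of $\phi'_{v'}-\phi_v+(\alpha+3)w$ modulo $L$. Fewer than $W$ wrong regular units precede $u$. This leaves at most $K-uT+WT$ intervals, each of length at most $2\sigma_0+1$.

The record thus confines $p'$ to a set of $O(KL/P)$ positions, consisting of at most $K-uT+O(K/P)$ intervals.

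Fix the record, and consider the random order of this core. When $p'$ increases by one, the minimizer changes with probability at most $2/(w+1)$, provided that the $w+1$ substrings involved are distinct. By typicality, this proviso fails for at most $(w+1)n/L^5$ values of $p'$. The expected number of possible minimizers is therefore at most
$$K-uT+O(K/P)\le K_u\Big(1-\frac1{2\sqrt P}\Big).$$

The orders of different cores are independent. Given the orders, each false label collides with probability at most $K_u^{-B}$, and the links of different units are independent. For a fixed record, all $W$ collisions thus occur with probability at most
$$\Big(1-\frac1{2\sqrt P}\Big)^{BW}=\exp\big(-\Omega(K/P^{17.5})\big).$$
There are only $\exp(O(K\log L/P^{20}))$ records. With probability $1-o(1)$, fewer than $W$ regular units are wrong. ∎

*Proof of Theorem 5.* For a typical $x$, consider three bad events.

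1. Some $y\ne x$ with $h(y)=h(x)$ is built from $x$ along a cutting of total gain greater than $KP$.
2. The conclusion of Lemma 11 fails.
3. Some $y\ne x$ related to $x$ has $h(y)=h(x)$ and no more wrong units than Lemma 11 allows.

There are $L^{O(K)}$ cuttings and $2^{O(K/B)}$ patterns. By Lemma 9, with $\mathcal W$ the set of all units, the first event has probability at most $q^{-KP+O(K\log L)}$. The second has probability $o(1)$.

For the third, let $\mathcal W$ be the set of wrong units. In each body outside $\mathcal W$, keep the first and last cuts. Replace the cuts between them by a fixed admissible choice depending only on those two. Since $y=x$ there, $y$ is still built from $x$ along the new cutting.

There are $L^{O(K/P)}$ choices for $\mathcal W$, the new cutting and the pattern. Lemma 10 gives $\Gamma\ge-O(K/P)$ for each of them. By Lemma 9, the third event has probability at most
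$$q^{-K/\sqrt P+O(K\log L/P)}=o(1).$$

Hence, for some choice of $h$, all but $o(q^n)$ strings are typical and avoid all three events. Suppose that two such strings $x\ne y$ are related and have the same hash. Event 1 fails for both, so both cuttings have total gain at most $KP$. Event 2 fails for $x$, so event 3 occurs for $x$, a contradiction.

At least $q^n/4$ of these strings lie in the given subset. Take the most common hash value among them and apply Lemma 6. ∎

### D. Extension to long fragments

*Proof of Theorem 2.* Lemma 1 gives the lower bound, and Theorem 5 gives the upper bound for $L\le\log^{10}n$. Assume that $L>\log^{10}n$. We reduce to Theorem 5 by reading a sparse subsequence.

Put $\delta=\log^{-2}K$. Choose $k$ such that $\lambda=q^{-k-2}L$ lies in $[\log^9K,\,q\log^9K)$. Then $2\le k\le\delta^2L$.

A *marker* is a substring $0^k1s1$ with $s\in\Sigma$. Markers cannot overlap, as in the mutually uncorrelated codes of [11]. The *reduction* of a string lists the symbols $s$ of its markers, and its *skeleton* is obtained by setting them to zero. Changing these symbols neither creates nor destroys a marker. So, for a fixed skeleton with $n'$ markers, the reduction ranges bijectively over $\Sigma^{n'}$.

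Partition $[n]$ into $\lceil n/(\delta L)\rceil$ intervals whose lengths differ by at most one. In a uniform string, the number of markers contained in an interval has mean $(1+O(\delta))\delta\lambda$. Its variance is at most its mean, since overlapping occurrences are exclusive and disjoint ones are independent. By Chebyshev's inequality, it is within a factor $1\pm\delta$ of its mean except with probability $O(\log^{-3}K)$.

The $O(K\log^2K)$ intervals are independent, so this holds for all of them with probability $q^{-o(K)}$. Call such skeletons *good*. There is an integer $L'=(1+O(\delta))\lambda$ such that every $L$-substring of a good skeleton contains between $L'$ and $2L'$ markers. The total number of markers is $n'=(1+O(\delta))\lambda n/L$. Fixing the most likely value of $n'$ retains a $q^{-o(K)}$ fraction of all strings.

Theorem 5 applies to $(n',L')$. Apply it to the strings in $\Sigma^{n'}$ with no repeated $L'$-substring, whose fraction is at least $1-n'^2q^{-L'}\ge1/2$. We obtain a pairwise unrelated set $\mathcal C'$. Since $\lfloor n'/L'\rfloor\le(1+O(\delta))(K+1)$, its redundancy is at most $\log K!+o(K)$.

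Let $\mathcal C$ consist of the strings whose skeleton is good and has $n'$ markers, and whose reduction lies in $\mathcal C'$. Its redundancy is at most $\log K!+o(K)$.

Suppose that $x,y\in\mathcal C$ share a segmentation. Every piece of length at least $L$ contains at least $L'$ markers. At most one marker straddles each cut, and it is determined by the two adjacent pieces. Treating these markers as seams, the reductions of $x$ and $y$ are related, and hence equal.

This common reduction has no repeated $L'$-substring, so the pieces occur in the same order in $x$ and in $y$. Thus $x=y$. ∎

## V. Conclusion

The optimal redundancy of adversarial torn-paper codes is $\log K!+o(K)$ whenever $(1+\varepsilon)\log n\le L=o(n)$, for every $L_{\max}$.

The codes attaining this value come from a probabilistic argument, and we do not give an efficient encoder or decoder for them. For $L=\lceil a\log n\rceil$, our linear-time codes exceed it by $O(\log\log n)$ symbols per fragment. Closing this algorithmic gap remains open. So do the true order of the $o(K)$ term and the corresponding results for the multi-strand and noisy models of [1].
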